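\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\A{\mathcal A}
\newcommand\Beh{\mathcal B}
\newcommand\Sen{\mathcal S}
\newcommand\Nor{\mathcal N}
\newcommand\KL{\mathrm{KL}}
\newcommand\pmin{p_{\min}}
\newcommand\gap{\mathsf{gap}}
\newcommand\rate{\mathsf{rate}}
\newcommand\info{\mathsf{info}}
\newcommand\eps{\varepsilon}

\title{The Memory Staircase of Frequency Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monitor of event frequencies can save memory by counting only a few things at a time.
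Ferr\`ere, Henzinger, and Kragl used this idea to find the mode of a Markov chain with four counters, and asked how quickly such monitors converge.
We prove that, for close calls, there is no better way to use memory.
Let $n$ events be generated by one of finitely many chains at distance $O(1/\sqrt n)$ in a regular family.
Then any monitor with $o(n^{(r+1)/2})$ states can be simulated by an observer who adaptively measures $r$ linear combinations of frequencies at a time, and $\omega(n^{r/2})$ states suffice to simulate any such observer.
Thus, for all decision problems at once, the power of a monitor is a step function of its memory, with one step every $\frac12\log_2 n$ bits.
Earlier bounds for stochastic streams determine the number of bits up to a constant factor; ours locate each step up to a constant factor in the number of states.
We derive the optimal trade-off between memory and time for the mode at small gaps, and show that the best monitor with $c$ counters for the mode of $k$ events converges $\Theta(k/c)$ times more slowly than exact counting.
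The main tool is a maximum principle of Aleksandrov--Bakelman--Pucci type for branching programs.
\end{abstract}

\section{Introduction}

A runtime monitor shares a machine with the system it observes, so it is given little memory.
Its verdicts are useful only if they come early.
For properties of event frequencies these demands conflict.
Exact counting wastes no observation, but it takes a counter per event.
Ferr\`ere, Henzinger, and Kragl~\cite{FHK} showed that four counters are enough for the mode, that is, the most frequent event, if the verdict only has to be right in the limit.
Their monitors cut the stream into subwords, count a few things in each subword, and pass a short summary to the next.
They left open how much time this costs, and which properties can be monitored efficiently.

One may hope that a better use of the same memory avoids the delay.
A monitor could hash its counts, round them at random, or pack many coarse counts into one register.
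Such methods can work when the frequencies are far apart.
The decisive case is a \emph{close call}, in which $n$ events must separate hypotheses at distance of order $1/\sqrt n$.
This is the finest distinction that unlimited memory can make, so any monitor that keeps up with exact counting has to make it too.

In this paper we determine what monitors can do in a close call.
We compare them with an idealized observer, the \emph{$r$-sensor}.
It has unlimited memory, but in each period of time it sees only $r$ linear combinations of the empirical frequencies, which it may choose adaptively.
Our main theorem says that monitors with $W$ states and $r$-sensors have asymptotically the same power whenever
\[
  n^{r/2}\ \ll\ W\ \ll\ n^{(r+1)/2}.
\]
The monitors may be randomized, may use a free clock, and need not be computable.
``The same power'' means that the same output distributions are achievable, so the two have the same optimal risk for every loss function.
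The events may come from a Markov chain, whose states may be hidden if its transition probabilities are positive.

Memory therefore helps only in whole steps.
A monitor with $n^{0.99}$ states is no better than one with $n^{0.51}$ states, whereas $n^{1.01}$ states are strictly better.
Moreover, the monitors that realize a step count $r$ weighted frequencies per subword and pass on a bounded summary.
The scheme of~\cite{FHK}, with weights and suitable subword lengths, is thus optimal among all algorithms.

The lower bound has a short geometric proof.
Map each state of a monitor to the vector of its success probabilities under the various hypotheses.
A run becomes a random walk in a cube.
We show that a walk which often moves in $r+1$ independent directions needs many points to stand on.
So the steps of a small monitor have rank about $r$, and the monitor does not notice if the signal is erased from the remaining directions.

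Our contributions are the following.
\begin{enumerate}
\item We prove a maximum principle for monitors, and deduce that a small monitor is sensitive to only $r$ directions at a time (Section~\ref{sec:rank}).
The bounds are explicit and non-asymptotic.
\item We determine the time needed to find the mode with a given memory, and the best convergence rate with a given number of counters, up to absolute constants (Section~\ref{sec:mode}).
\item We prove the equivalence of monitors and sensors for all decision problems (stated in Section~\ref{sec:problem}, proved in Section~\ref{sec:general}).
\end{enumerate}

\subsection{Related Work}

Resource trade-offs for register monitors are studied in~\cite{FHS,HS}.
These trade-offs, like the real-time lower bound of~\cite{FHK}, concern worst-case inputs.
So does Wang's lower bound on the number of states for deterministic approximate counting~\cite{Wang}, which is proved with a potential function.
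Li, Nguyen, and Woodruff~\cite{LNW} showed that turnstile streaming algorithms can be replaced by linear sketches.
Our theorem has a similar flavor, but their reduction needs deletions and correctness on extremely long adversarial streams.

Statistical inference with finite memory goes back to Cover and Hellman~\cite{Cover,HC}; see the survey~\cite{BOS}.
Shamir~\cite{Shamir} proved trade-offs between bits and samples for finding a biased coordinate.
The closest results concern the coin problem and mean estimation.
Braverman, Garg, and Woodruff~\cite{BGW} showed that the majority of $n$ random bits requires $\Omega(\log n)$ bits, and that this cost adds up over several coins; see~\cite{BGL} for several passes.
Braverman, Garg, and Zamir~\cite{BGZ} followed acceptance probabilities through a branching program and showed that the width needed for one coin turns from logarithmic to polynomial at bias $n^{-1/3}$.
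The one-dimensional case of our maximum principle gives a short proof of a quantitative form of their lower bound.
Recently Wu, Wang, and Deng~\cite[Lemma~B.3]{WWD} bounded the trace of the Fisher information that $W$ states retain about a Gaussian mean in $\RR^d$ by $2n(2\log W+d)/\log(n+2)$.
For $W=n^\alpha$ this allows $4\alpha$ dimensions per sample.

These information-theoretic bounds show that a dimension costs $\Theta(\log n)$ bits, and we do not claim that order of magnitude as new.
They do not give the exact cost, the integer steps, or a description of the optimal algorithms.
For finite alphabets we show that the number of dimensions retained is $\min(\lfloor2\alpha\rfloor,d)$ whenever $2\alpha$ is not an integer.

Our method adapts the parabolic Aleksandrov--Bakelman--Pucci estimate of Krylov and Tso~\cite{Krylov,Tso}, which Kuo and Trudinger~\cite{KT} carried over to difference schemes.
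We use it in the form of touching paraboloids, as in~\cite{Savin}.
We know of no earlier use for memory lower bounds.
The passage to Gaussian limits uses Le~Cam's standard methods~\cite{vdV}.
For the mode we use the usual relative-entropy argument for adaptive sensing~\cite{ACD}, and the idea of a champion with a budget from Assadi and Wang~\cite{AW}.

\section{Definitions}\label{sec:defs}

Let $\Sigma$ be an alphabet of $k\ge2$ events.
We write $w_t$ for the $t$-th letter of a word $w$, $|\cdot|$ for the Euclidean norm, and $\KL$ for relative entropy in nats.
We freely use the chain rule for $\KL$, the bound $\KL\le\chi^2$, and Pinsker's inequality, by which total variation distance is at most $\sqrt{\KL/2}$.

\subsection{Monitors}

We charge a monitor only for what it remembers from one event to the next.

\begin{definition}[Monitor]
A \emph{deterministic monitor} of length $n$ has disjoint finite layers of nodes $V_0=\{v_0\},V_1,\dots,V_n$, a successor $va\in V_{t+1}$ for each $v\in V_t$, $t<n$, and $a\in\Sigma$, and an output in a finite set $\Lambda$ for each node of $V_n$.
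Its \emph{run} on $w$ is given by $v_t=v_{t-1}w_t$.
It has \emph{$W$ states} if $|V_t|\le W$ for all $t$.
Its \emph{size} is $\sum_{t<n}|V_t|$.
A \emph{monitor} with $W$ states is a random choice, independent of the input, of a deterministic one.
\end{definition}

These are read-once branching programs.
Coins tossed during the run are covered, since they can be tossed in advance.
We call the random choice the \emph{seed}.

A \emph{counter monitor}~\cite{FHK} is a deterministic machine with a finite control and $c$ registers over $\mathbb N$.
On each letter it tests and updates the registers using $0$, $+1$, and $\le$.
Its output after each letter is an arbitrary function of its configuration.

\subsection{Sources}

A labeled Markov chain has a finite state set $Q$, a labeling $\lambda:Q\to\Sigma$, an initial distribution, and a transition matrix.
It generates states $X_0,X_1,\dots$ and letters $w_t=\lambda(X_t)$ for $t\ge1$.

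\begin{definition}[Smooth Family]
A \emph{smooth family} consists of labeled Markov chains that differ only in their transition matrices $P_\theta$, where $P_\theta$ depends smoothly on $\theta$ near $0\in\RR^d$.
The graph of positive entries is independent of $\theta$, strongly connected, and aperiodic.
Either $\lambda$ is injective or all entries are positive.
\end{definition}

Independent letters are the case of equal rows.
A \emph{block} of length $b$ is a tuple $(w_1,\dots,w_b,X_b)$.
Its \emph{score} $\xi_b\in\RR^d$ is the gradient at $\theta=0$ of the logarithm of its probability given $X_0$.
The next facts are of a standard kind (compare~\cite{BRR}); the appendix has a proof.

\begin{lemma}\label{lem:score}
For every smooth family there are a matrix $J$ and a constant $C$ such that:
\begin{enumerate}
\item Under $P_0$, and given any value of $X_0$, the vector $\xi_b/\sqrt b$ can be coupled with an $\Nor(0,J)$ vector so that their mean squared distance tends to $0$ as $b\to\infty$.
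\item For every $b$ there is $R_b:\Sigma^b\to\mathbb Z^d$ with $|\xi_b-R_b(w_1\cdots w_b)|\le C$.
\end{enumerate}
\end{lemma}

The family is \emph{regular} if its Fisher information rate $J$ is nonsingular.
We then change the parameters linearly so that $J=I$.

\section{The Close-Call Problem}\label{sec:problem}

Fix a regular family, a finite set $\Theta\subset\RR^d$ of hypotheses, and a finite set $\Lambda$ of verdicts.
Under hypothesis $\theta$, a monitor of length $n$ reads a word generated by $P_{\theta/\sqrt n}$.

\begin{definition}[Behavior]
The \emph{behavior} of a monitor is the matrix of probabilities that it outputs $o$ under hypothesis $\theta$, for $\theta\in\Theta$ and $o\in\Lambda$.
We write $\Beh(n,W)$ for the set of behaviors of monitors of length $n$ with $W$ states.
\end{definition}

If the input is cut into $K$ equal subwords, then suitably normalized frequencies in each subword are approximately Gaussian with mean $\theta/\sqrt K$.
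A sensor sees $r$ coordinates of each of these vectors, in a basis of its choice.

\begin{definition}[Sensor]
Let $0\le r\le d$, and let $Y_1,\dots,Y_K$ be independent with law $\Nor(\theta/\sqrt K,I_d)$.
In round $j$, an \emph{$r$-sensor} chooses an $r\times d$ matrix $B_j$ with orthonormal rows and observes $B_jY_j$.
After round $K$ it outputs a verdict.
All its choices are measurable functions of a random seed and of the observations so far.
We write $\Sen_r$ for the closure of the set of behaviors of $r$-sensors with any number of rounds.
\end{definition}

The set $\Sen_r$ depends neither on $n$ nor on the family of chains.
Our main result is the following.

\begin{theorem}[Staircase]\label{thm:main}
Let $0\le r\le d$.
\begin{enumerate}
\item[(a)] If $W_n/n^{r/2}\to\infty$, then every point of $\Sen_r$ is the limit of a sequence $\beta_n\in\Beh(n,W_n)$.
\item[(b)] If $W_n/n^{(r+1)/2}\to0$, or if $r=d$, then every accumulation point of every sequence $\beta_n\in\Beh(n,W_n)$ lies in $\Sen_r$.
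\item[(c)] For suitable $\Theta$ and $\Lambda$ we have $\Sen_0\subsetneq\Sen_1\subsetneq\dots\subsetneq\Sen_d$.
\end{enumerate}
\end{theorem}

\begin{example}
Let three events be almost equally likely, so that $d=2$, and suppose that we want their mode.
With $o(\sqrt n)$ states a monitor can only guess.
With $\sqrt n\ll W\ll n$ states it can do no better than to follow one weighted difference of counts at a time.
With $W\gg n$ states it is as good as a monitor that stores the whole word.
\end{example}

\section{What a Small Monitor Can See}\label{sec:rank}

In this section monitors are deterministic unless stated otherwise.
Fix a distribution $p$ on $\Sigma$ with least probability $\pmin>0$, and write $\EE_p$ for expectation when the letters are independent with law $p$.
Let $H$ be the space of functions $\Sigma\to\RR$ with mean zero under $p$, with the inner product and the norm $\|\cdot\|$ of $L^2(p)$.
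Every $\phi\in H$ satisfies $\max|\phi|\le\|\phi\|/\sqrt{\pmin}$.
Hence the \emph{tilt} $p_\phi(a)=p(a)(1+\phi(a))$ is a distribution when $\|\phi\|\le\sqrt{\pmin}$.

\subsection{A Maximum Principle for Monitors}

A \emph{value function} for $\phi$ is a map $u$ from nodes to $[0,1]$ such that $u(v)=\sum_ap_\phi(a)u(va)$ for all $v\notin V_n$.
Put $\bar u(v)=\sum_ap(a)u(va)$, and let $\nabla u(v)\in H$ be the function $a\mapsto u(va)-\bar u(v)$.
Then
\begin{equation}\label{eq:value}
  u(v)=\bar u(v)+\langle\nabla u(v),\phi\rangle .
\end{equation}
Given value functions $u_1,\dots,u_m$, define $A_v:\RR^m\to H$ by $A_vy=\sum_iy_i\nabla u_i(v)$.
Let $\sigma_1(v)\ge\sigma_2(v)\ge\cdots$ be its singular values, continued by zeros.

\begin{lemma}[Maximum Principle]\label{lem:abp}
Consider a monitor of length $n$ and size at most $S$, with value functions $u_1,\dots,u_m$ for $\phi_1,\dots,\phi_m$, where $\|\phi_i\|^2\le1/n$.
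Let $M=13m/\sqrt{\pmin}$.
Then for every integer $D\ge1$,
\[
  \EE_p\sum_{t<n}\sigma_D(v_t)\ \le\ M\,S^{1/(D+2)} .
\]
\end{lemma}

\begin{proof}
Give each node outside $V_n$ the reward $f(v)=\sigma_D(v)^{D/(D+1)}$.
Let $F=0$ on $V_n$ and $F(v)=f(v)+\sum_ap(a)F(va)$ elsewhere.
We first bound the expected total reward $U=F(v_0)$, which we may assume to be positive.

Put $x(v)=(u_1(v),\dots,u_m(v))$, $\rho=1+1/n$, and $\kappa=U/(32m)$.
For $y\in\RR^m$ and $v\in V_t$ define
\[
  \Phi_y(v)=F(v)+\kappa\rho^t\,|x(v)-y|^2 .
\]
Since $\sum_ap(a)(1+\phi_i(a))^2\le\rho$, the Cauchy--Schwarz inequality gives
$(u_i(v)-y_i)^2\le\rho\sum_ap(a)(u_i(va)-y_i)^2$.
Therefore
\begin{equation}\label{eq:sub}
  \Phi_y(v)\le f(v)+\sum_ap(a)\Phi_y(va).
\end{equation}
Define the \emph{drop} at $v\notin V_n$ as $\Delta_y(v)=\max\{0,\ \Phi_y(v)-\max_a\Phi_y(va)\}$.
By~\eqref{eq:sub} it is at most $f(v)$.

\emph{The total drop is large.}
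We have $\Phi_y(v_0)\ge U$.
If $|y|^2\le2m$, then on $V_n$ we have $\Phi_y\le\kappa e(1+\sqrt2)^2m\le U/2$.
Following the path that always moves to a successor of largest $\Phi_y$, we find $\sum_v\Delta_y(v)\ge U/2$.
Now let $y$ be a standard Gaussian vector.
By Markov's inequality, $|y|^2\le2m$ has probability at least $1/2$, so
\begin{equation}\label{eq:cover}
  U/4\ \le\ \sum_{v\notin V_n}f(v)\,\PP_y(\Delta_y(v)>0).
\end{equation}

\emph{A drop at a given node is unlikely.}
Fix $v\in V_t$ with $f(v)>0$, and let $\psi(a)=\Phi_y(va)-\sum_{a'}p(a')\Phi_y(va')$.
If $\Delta_y(v)>0$, then~\eqref{eq:sub} shows that $f(v)-\psi$ is nonnegative.
This function has mean $f(v)$, hence maximum at most $f(v)/\pmin$, and so
\[
  \|\psi\|\le\|f(v)-\psi\|\le f(v)/\sqrt{\pmin}.
\]
On the other hand, the terms $|y|^2$ cancel in $\psi$, which leaves $\psi=c_v-2\kappa\rho^{t+1}A_vy$ with $c_v\in H$ independent of $y$.
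Thus the coordinates of $y$ along the first $D$ right singular vectors of $A_v$ must each lie in a fixed interval of length $f(v)/(\kappa\sigma_D(v)\sqrt{\pmin})$.
These coordinates are independent, with densities at most $1/\sqrt{2\pi}$.
As $f(v)^{D+1}=\sigma_D(v)^D$, we get
\[
  f(v)\,\PP_y(\Delta_y(v)>0)\le\bigl(\kappa\sqrt{2\pi\pmin}\bigr)^{-D}\le(M/U)^D .
\]
Together with~\eqref{eq:cover} this yields
\begin{equation}\label{eq:U}
  U^{D+1}\le4SM^D\le SM^{D+1}.
\end{equation}

\emph{Interpolation.}
Let $u$ be one of the $u_i$.
By~\eqref{eq:value} and Cauchy--Schwarz, $u(v)^2\le(1+2/n)\bigl(\bar u(v)^2+\frac12\|\nabla u(v)\|^2\bigr)$.
Hence
\[
  \sum_ap(a)u(va)^2=\bar u(v)^2+\|\nabla u(v)\|^2\ \ge\ u(v)^2-\tfrac2n+\tfrac12\|\nabla u(v)\|^2 .
\]
Summing along the run gives $\EE_p\sum_t\|\nabla u(v_t)\|^2\le6$, and so $\EE_p\sum_t\sigma_D(v_t)^2\le6m\le M$.
Finally, $\sigma_D=f^{(D+1)/(D+2)}(\sigma_D^2)^{1/(D+2)}$.
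H\"older's inequality and~\eqref{eq:U} give
$\EE_p\sum_t\sigma_D(v_t)\le(U^{D+1}M)^{1/(D+2)}\le MS^{1/(D+2)}$.
\end{proof}

\begin{example}[One Coin]
Let $\Sigma=\{0,1\}$, let $p(1)=q\in[\frac14,\frac34]$, and let $u$ be the probability of acceptance.
The derivative of $u(v_0)$ in $q$ is $\EE_p\sum_t(u(v_t1)-u(v_t0))$, and $\sigma_1(v)=\sqrt{q(1-q)}\,|u(v1)-u(v0)|$.
Lemma~\ref{lem:abp}, with $m=D=1$ and $\phi_1=0$, bounds the derivative by $61(nW)^{1/3}$.
So telling $q=\frac12+\delta$ from $q=\frac12-\delta$ with constant advantage requires $nW=\Omega(\delta^{-3})$, also for randomized monitors.
This recovers the threshold $\delta=n^{-1/3}$ of~\cite{BGZ}, and gives $W=\Omega(\sqrt n)$ at $\delta=n^{-1/2}$.
\end{example}

\subsection{Erasing All but $r$ Directions}

The next theorem is the non-asymptotic core of Theorem~\ref{thm:main}.
It replaces the input of a monitor by one whose signal, at each node, is confined to $r$ directions.
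The directions are the same for all hypotheses.

\begin{theorem}[Projection]\label{thm:proj}
Let $H'\subseteq H$ be a subspace of dimension at least $r\ge0$, and let $\phi_1,\dots,\phi_m\in H'$ have norm at most $\delta$, where $0<\delta\le\sqrt{\pmin}$.
Consider a monitor of length $n$ with $W$ states and functions $g_1,\dots,g_m:V_n\to[0,1]$.
There are orthogonal projections $\Pi_v$ onto $r$-dimensional subspaces of $H'$ with the following property.
Let $\EE_i$ refer to independent letters with law $p_{\phi_i}$, and let $\widetilde\EE_i$ refer to the run in which the letter read at node $v$ has law $p_{\Pi_v\phi_i}$.
Then for all $i$,
\[
  \bigl|\EE_i\,g_i(v_n)-\widetilde\EE_i\,g_i(v_n)\bigr|\ \le\ \frac{31m}{\sqrt{\pmin}}\,(1+2n\delta^2)\,\bigl(W\delta^{r+1}\bigr)^{1/(r+3)} .
\]
\end{theorem}

\begin{proof}
Let $u_i$ be the value function for $\phi_i$ that equals $g_i$ on $V_n$.
Let $\Pi'$ be the projection onto $H'$.
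Let $\Pi_v$ project onto the span of the first $r$ left singular vectors of $\Pi'A_v$, completed within $H'$ if necessary.
Projecting does not increase singular values, so $\|(\Pi'-\Pi_v)\nabla u_i(v)\|\le\sigma_{r+1}(v)$.
By~\eqref{eq:value}, one step from $v$ under $\widetilde\EE_i$ changes $u_i$ in expectation by $\langle\nabla u_i(v),(\Pi_v-\Pi')\phi_i\rangle$.
Since $u_i(v_0)=\EE_i\,g_i(v_n)$, the difference in the theorem is at most
\begin{equation}\label{eq:hybrid}
  \delta\cdot\widetilde\EE_i\sum_{t<n}\sigma_{r+1}(v_t).
\end{equation}

Cut time into at most $1+2n\delta^2$ intervals of length at most $\lfloor\delta^{-2}\rfloor$.
Fix an interval and the node at which the run enters it, and let $Z$ be the sum of $\sigma_{r+1}(v_t)$ over the interval.
Lemma~\ref{lem:abp} applies to the part of the monitor between any node of the interval and its end.
So under $p$ the expected remaining sum is always at most $\gamma=M(W\delta^{-2})^{1/(r+3)}$.
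It follows that
\[
  \EE_pZ^2\le2\,\EE_p\sum_t\sigma_{r+1}(v_t)\,\EE_p\Bigl[\sum_{s\ge t}\sigma_{r+1}(v_s)\Bigm|v_t\Bigr]\le2\gamma^2 .
\]
On the interval, the likelihood ratio of the projected input against $p$ has second moment at most $(1+\delta^2)^{1/\delta^2}\le e$.
By Cauchy--Schwarz, $\widetilde\EE_iZ\le\sqrt{2e}\,\gamma$.
Insert this in~\eqref{eq:hybrid} and use $13\sqrt{2e}<31$.
\end{proof}

\subsection{Fisher Information}

The Fisher information of the last node in direction $\phi\in H$ is the quadratic form
$\mathcal I(\phi)=\EE_p\bigl[\EE_p[\sum_t\phi(w_t)\mid v_n]^2\bigr]$.
We put $\info=\frac1n\operatorname{tr}\mathcal I$.
Exact counting has $\info=k-1$, and in general $\info$ measures how many dimensions a monitor retains.
The following consequence of Lemma~\ref{lem:abp} is proved in the appendix.

\begin{corollary}\label{cor:fisher}
Let $\info(n,W)$ be the largest value of $\info$ among monitors of length $n$ with $W$ states, and let $r\ge0$ be an integer.
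If $W_n=o(n^{(r+1)/2})$, then $\limsup\info(n,W_n)\le r$.
If also $W_n=\omega(n^{r/2})$ and $r\le k-1$, then $\info(n,W_n)\to r$.
\end{corollary}

\section{Monitoring the Mode}\label{sec:mode}

We apply these results to the main example of~\cite{FHK}.
The letters are independent with an unknown law $p$, so our lower bounds hold all the more for Markov chains.
If $a$ and $b$ are the most likely and the second most likely letter, we put $\gap(p)=\sqrt{p(a)}-\sqrt{p(b)}$.
By Chernoff's bound, any given letter other than $a$ occurs at least as often as $a$ among $\ell$ letters with probability at most
\begin{equation}\label{eq:chernoff}
  (1-\gap(p)^2)^\ell .
\end{equation}
By Cram\'er's theorem, the exponent is exact for the letter $b$.

\subsection{Memory and Time}

Let $T(k,\delta,W)$ be the least length of a monitor with $W$ states that outputs the most likely letter with probability at least $2/3$ whenever $\gap(p)\ge\delta$.

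\begin{theorem}\label{thm:mode}
Let $1\le r\le k-1$, $0<\delta\le1$, and $C_k=(20k)^5$.
With absolute implied constants:
\begin{enumerate}
\item[(a)] If $W\ge(C_k/\delta)^r$, then $T(k,\delta,W)=O\bigl((k/r+\log k)/\delta^2\bigr)$.
\item[(b)] If $1\le W\le(C_k\delta)^{-(r+1)}$, then $T(k,\delta,W)=\Omega\bigl((k/r+\log k)/\delta^2\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm for (a) is in the appendix.
For (b), note that $\delta\le1/C_k$.
Let $p$ be uniform, let $\eta=3\delta\sqrt k\le\frac12$, and for $i\in\Sigma$ let
\begin{equation}\label{eq:spike}
  \phi_i=\eta\,(1_{\{i\}}-1/k).
\end{equation}
Then $\|\phi_i\|\le3\delta$, and $p_{\phi_i}$ has mode $i$ and gap at least $\eta/(3\sqrt k)=\delta$.
Given a correct monitor of length $n$, fix a seed for which its average success probability over these $k$ hypotheses is at least $2/3$.
Since $\KL(p_{\phi_i}\|p)\le9\delta^2$, Fano's inequality gives
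$9n\delta^2\ge\ln k-h(\frac13)-\frac13\ln(k-1)=\Omega(\log k)$, where $h$ is the binary entropy.
This step does not use the bound on $W$.

Suppose that $n<k/(648r\delta^2)$.
Apply Theorem~\ref{thm:proj} with $H'=H$, with $3\delta$ in place of $\delta$, and with $g_i$ the indicator of output $i$.
Its error term is at most $31k^{5/2}(3/C_k)^{1/2}<\frac1{12}$.
So the projected runs $\widetilde\PP_i$ output $i$ with average probability at least $\frac7{12}$.
Under $\PP_p$ this average is at most $1/k\le\frac12$.
By Pinsker's and Jensen's inequalities, the average of $\KL(\PP_p\|\widetilde\PP_i)$ is at least $\frac1{72}$.

On the other hand, $\KL(p\|p_\phi)\le\|\phi\|^2$ whenever $\max|\phi|\le\frac12$, which holds for $\phi=\Pi_v\phi_i$.
The functions $\sqrt k\,1_{\{i\}}$ form an orthonormal basis of $L^2(p)$, so $\sum_i\|\Pi_v\phi_i\|^2=9\delta^2r$ at every node.
By the chain rule the average is at most $9n\delta^2r/k<\frac1{72}$, a contradiction.
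\end{proof}

In particular, let $\delta\le C_k^{-2}$, and give the monitor $s\ge2$ words of $\log_2(1/\delta)$ bits.
Then the optimal time is $\Theta((k/s+\log k)/\delta^2)$.

\subsection{Counters and Convergence Rate}

Let $\A$ be a counter monitor, and let $p$ have full support and positive gap.
We define
\[
  \rate(\A,p)=\liminf_{n\to\infty}-\tfrac1n\ln\PP_p(\text{the output of $\A$ after $n$ letters is not the mode of $p$}).
\]
Exact counting has rate $\rate^*(p)=-\ln(1-\gap(p)^2)$.
The \emph{speed} of $\A$ is the infimum over $p$ of $\rate(\A,p)/\rate^*(p)$.
The mode monitor of~\cite{FHK} has speed $0$, because a run of $O(\sqrt n)$ equal letters forces its output.
The next theorem answers the question of convergence rates in~\cite{FHK} for the mode of independent letters.

\begin{theorem}\label{thm:counters}
Every monitor with $c$ counters has speed at most $4c/(k-1)$, whatever its finite control.
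For $c\ge4$ there is one with speed at least $1/(4\lceil\frac{k-1}{c-3}\rceil)$.
Hence for $4\le c\le k$ the optimal speed is $\Theta(c/k)$.
\end{theorem}

\begin{proof}
The construction is in the appendix.
For the bound, start $\A$ in any configuration and run it for $L$ steps.
Every counter then equals $0$ or one of the initial values, plus an offset of size $O(L)$.
So these steps form a monitor of length $L$ with $O(L^c)$ states, uniformly in the initial configuration.
Let $p$ be uniform and $\eps>0$.
By Corollary~\ref{cor:fisher} with $r=2c$, we can fix $L$ such that all these monitors have $\info\le2(c+\eps)$.

Take $\phi_i$ as in~\eqref{eq:spike}, now with $\eta\to0$, and write $\PP_i$ for the corresponding law.
The relative entropy between the laws of the configuration after $L$ steps under $\PP_p$ and $\PP_i$ is $\mathcal I(\phi_i)/2+O(\eta^3)$.
The error term is uniform in the initial configuration, since $\Sigma^L$ has only finitely many partitions.
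Also $\sum_i\mathcal I(\phi_i)=\eta^2L\,\info/k$.
Let $n$ be a multiple of $L$, and let $D_i$ be the same relative entropy for the configuration after $n$ steps.
The chain rule gives
\[
  \sum_iD_i\le n\bigl((c+\eps)\eta^2/k+O(\eta^3)\bigr).
\]
Let $E_i$ be the event that the output at time $n$ is not $i$.
By data processing, $D_i\ge\PP_p(E_i)\ln(1/\PP_i(E_i))-\ln2$.
Since $\sum_i\PP_p(E_i)\ge k-1$, we obtain
\[
  \min_i\rate(\A,p_{\phi_i})\le\frac{(c+\eps)\eta^2}{k(k-1)}+O(\eta^3).
\]
Finally $\rate^*(p_{\phi_i})=\eta^2/(4k)+O(\eta^3)$.
Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\section{Monitoring General Properties}\label{sec:general}

We now prove Theorem~\ref{thm:main}.
Fix $\eps>0$.
Each step below changes a behavior by $O(\eps)+o(1)$ as $n\to\infty$, where the constant in $O(\eps)$ depends only on $\Theta$.
Letting $\eps\to0$ then gives parts (a) and (b).

\subsection{From Monitors to Sensors}

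\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Step 1: independent letters.}
Choose a finitely valued random vector $G\in\RR^d$ with mean $0$ and covariance $I$ that can be coupled with a standard Gaussian within $L^2$ distance $\eps$.
Independent normalized binomial coordinates will do.
Let $\Gamma$ be its range and $p$ its law.
By Lemma~\ref{lem:score} there is $b$ such that, for every state $z$, a block drawn from $P_0$ given $X_0=z$ can be coupled with $G$ so that $\EE|\xi_b/\sqrt b-G|^2\le4\eps^2$.

Let $N=\lceil n/b\rceil$, and consider $N$ independent letters from $\Gamma$ with law
\begin{equation}\label{eq:linear}
  g\mapsto p(g)\bigl(1+\theta\cdot g/\sqrt N\bigr).
\end{equation}
Turn them into blocks as follows.
Draw the first state from the initial distribution.
In state $z$, on reading $g$, draw a block from the coupling for $z$ conditioned on $G=g$, and move to the end state of that block.
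This rule does not depend on $\theta$.
Relative to $P_0$, the resulting block has density $1+\theta\cdot\EE[G\mid\text{block}]/\sqrt N$.
A block drawn from $P_{\theta/\sqrt n}$ has density $1+\theta\cdot(\xi_b/\sqrt b)/\sqrt N+O(1/N)$.
The $\chi^2$-divergence between the two is at most $(4\eps^2|\theta|^2+o(1))/N$.
By the chain rule and Pinsker's inequality, the simulated word is within $O(\eps)+o(1)$ of the true one in total variation.

Feeding its first $n$ letters to the given monitor, we obtain a monitor over $\Gamma$ of length $N$ with $|Q|W_n$ states.
The remaining estimates are uniform over such monitors, and the number of rounds of our sensor will not depend on the monitor.
As sensors may be randomized, we may fix the seed.

\emph{Step 2: projection.}
The map that sends $\theta$ to the function $g\mapsto\theta\cdot g$ is an isometry from $\RR^d$ onto a subspace $H'$.
Apply Theorem~\ref{thm:proj} with one index for each pair in $\Theta\times\Lambda$ and with $\delta=(1+\max_\Theta|\theta|)/\sqrt N$.
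Its error tends to $0$ because $W_n=o(n^{(r+1)/2})$.
So we may replace $\theta$ in~\eqref{eq:linear} by $\Pi_v\theta$ at node $v$, where $\Pi_v$ is a projection of $\RR^d$ of rank $r$.
If $r=d$, we take $\Pi_v=I$ and need no bound on $W_n$.
Next round each $\Pi_v$ to a member of a fixed finite $\eps$-net $\mathcal P$ of such projections.
This costs relative entropy at most $\eps^2|\theta|^2+o(1)$ over the whole run.

\emph{Step 3: batches.}
The projection may change at every letter, whereas a sensor has few rounds.
For each $\Pi\in\mathcal P$, prepare a separate stack of independent letters with parameter $\Pi\theta$.
At node $v$, take the next letter from the stack of $\Pi_v$.
This does not change the law of the run.
Divide the stacks into batches of $\lceil N/K\rceil$ letters.
A run opens at most $K'=K+|\mathcal P|$ batches.

Write $\Pi=B^{\mathsf T}B$, where $B$ has $r$ orthonormal rows.
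Under $\theta=0$, the log-likelihood ratio of a batch is
\[
  \frac{B\theta}{\sqrt K}\cdot Z_N-\frac{|B\theta|^2}{2K}+o_{\PP}(1),
  \qquad Z_N=\sqrt{K/N}\sum_{g\text{ in the batch}}Bg ,
\]
and $Z_N$ converges in law to $\Nor(0,I_r)$.
Couple the batch with a standard Gaussian $Z$ so that $Z_N-Z\to0$ in probability.
For each $\theta$, the likelihood ratio of the batch and the likelihood ratio of $\Nor(B\theta/\sqrt K,I_r)$ at $Z$ then differ by $o(1)$ in probability.
Both have mean $1$, so by Scheff\'e's lemma they differ by $o(1)$ in $L^1$.
Hence the conditional law of the batch given $Z$, which does not depend on $\theta$, turns an observation with law $\Nor(B\theta/\sqrt K,I_r)$ into a batch with error $o(1)$ in total variation.

Our sensor has $K'$ rounds.
It simulates the run, and spends one round whenever it has to open a batch.
Its observations have means $B\theta/\sqrt{K'}$ instead of $B\theta/\sqrt K$.
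This costs relative entropy at most $\frac12|\theta|^2(\sqrt{K'/K}-1)^2$ in total, which is below $\eps^2$ for a large fixed $K$.
\end{proof}

\subsection{From Sensors to Monitors}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{Step 1: finite decision trees.}
Take an $r$-sensor with $K$ rounds.
Rational orthogonal matrices are dense among orthogonal matrices, by the Cayley transform.
So we can round each $B_j$ to a finite $\eps$-net of rational matrices with orthonormal rows, and pass the new observations to the unchanged decision rule.
This costs relative entropy at most $\eps^2|\theta|^2/2$.

Partition $\RR^r$ into finitely many small cubes and one outer cell.
Replace each observation by a fresh sample of $\Nor(0,I_r)$ conditioned on the cell of that observation.
This averages the likelihood ratio over each cell.
The means of the observations are bounded, so a fine enough partition changes the law of each observation by at most $\eps/K$.
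Include the fresh samples, one for each round and cell, in the seed.
The sensor is now a mixture of finitely many decision trees, each of which uses only the cells of $B_1Y_1,\dots,B_KY_K$.
The output of such a tree is an almost everywhere continuous function of $(Y_1,\dots,Y_K)$.

\emph{Step 2: frequencies in subwords.}
Cut the input into $K$ subwords of $\lfloor n/(Kb)\rfloor$ blocks of length $b$, and ignore the rest.
Let $R_b$ be as in Lemma~\ref{lem:score}, with stationary mean $\bar R_b$ under $P_0$.
Let $\widehat Y_j$ be $\sqrt{K/n}$ times the sum of $R_b-\bar R_b$ over the blocks of subword $j$.

Put $\zeta_n=\sum_{t\le n}\nabla_\theta\ln P_\theta(X_{t-1},X_t)|_{\theta=0}$.
By the central limit theorem for finite Markov chains, $(\widehat Y_1,\dots,\widehat Y_K,\zeta_n/\sqrt n)$ has a Gaussian limit under $P_0$, in which the $\widehat Y_j$ are independent.
By Taylor expansion and the ergodic theorem, the log-likelihood ratio of the state sequence is $\theta\cdot\zeta_n/\sqrt n$ minus half its limiting variance, up to $o_{\PP}(1)$.
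In this situation Le~Cam's lemmas~\cite[Chapter~6]{vdV} say two things.
Events of vanishing probability under $P_0$ also have vanishing probability under $P_{\theta/\sqrt n}$.
And under $P_{\theta/\sqrt n}$ the Gaussian limit is shifted by its covariance with the log-likelihood ratio.
So the $\widehat Y_j$ converge to independent vectors with law $\Nor(F_b\theta/\sqrt K,C_b)$.
Here $C_b$ is the asymptotic covariance per letter of the sum of the $R_b$, and $F_b$ is the asymptotic covariance per letter of that sum with $\zeta_n$.

Both matrices tend to $I$ as $b\to\infty$.
Indeed, with $\xi_b$ in place of $R_b$ they both equal the stationary covariance of $\xi_b/\sqrt b$, since the sum of the block scores is a conditional expectation of $\zeta_n$ (Appendix~\ref{app:defs}).
That covariance tends to $I$.
The differences $R_b-\bar R_b-\xi_b$ are bounded, and their covariances decay geometrically in the distance between blocks, both uniformly in $b$.
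So they contribute variance $O(1/b)$ per letter.
For a large fixed $b$, running the trees on the $\widehat Y_j$ therefore changes the behavior by at most $\eps+o(1)$.

\emph{Step 3: the monitor.}
The monitor stores the current vertex of the tree and the letters of the current block.
Let $q$ be a common denominator of the matrices in the net.
During subword $j$ it also stores the vector $qB_j\sum R_b\in\mathbb Z^r$, summed over the blocks read so far.
It stores this vector relative to the rounded value of the corresponding sum $qB_j\sum\bar R_b$, which is known from the layer.
If a coordinate exceeds $\omega_n\sqrt n$ in absolute value, it gives up.
Choose $\omega_n\to\infty$ so slowly that the resulting $O((\omega_n\sqrt n)^r)$ states are at most $W_n$.
By the functional central limit theorem, giving up has vanishing probability under $P_0$, and hence under every hypothesis.
Otherwise the monitor knows $B_j\widehat Y_j$ at the end of subword $j$, and follows the tree.
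\end{proof}

\subsection{The Steps Are Strict}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\Theta=\{0,e_1,\dots,e_d\}$, where the $e_i$ are the unit vectors, and let $\beta_\theta$ be the law of the verdict under $\theta$.
Since $\sum_i|B_je_i|^2=r$, the chain rule gives $\sum_i\KL(\beta_0\|\beta_{e_i})\le r/2$ for every $r$-sensor.
By lower semicontinuity this holds on all of $\Sen_r$.
An $(r+1)$-sensor with one round can report a fine quantization of the first $r+1$ coordinates.
For large enough $\Lambda$, its sum is close to $(r+1)/2$.
\end{proof}

\section{Conclusion}

We have shown that in a close call a monitor with $n^\alpha$ states amounts to $\lfloor2\alpha\rfloor$ adaptively chosen weighted counts, whenever $2\alpha$ is not an integer.
Questions about memory thereby become questions about adaptive measurement.
For the mode, the counters saved by limit monitoring are paid for in proportion by a slower convergence.
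Three questions remain.

First, Theorem~\ref{thm:main} does not describe the transitions, where $W=Cn^{r/2}$ for a constant $C$.
Theorem~\ref{thm:proj} bounds the gain over $r-1$ dimensions when $C$ is small, but we do not know the limiting behaviors.

Second, for hidden states we assumed positive transition probabilities.
Without this assumption a hidden state can influence the scores forever, and the limit may involve more than one Gaussian model.

Third, our monitors have a free clock.
This strengthens the lower bounds, but the upper bounds use it, except in Theorem~\ref{thm:counters}.
It would be good to know whether the steps stay in the same places when the clock is charged as memory.

\appendix

\section{Proofs of Section~\ref{sec:defs}}\label{app:defs}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Work under $P_0$, started from its stationary distribution, and let
$\zeta_n=\sum_{t\le n}\nabla_\theta\ln P_\theta(X_{t-1},X_t)|_{\theta=0}$.
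Differentiating the probability of a block gives
\[
  \xi_n=\EE[\zeta_n\mid X_0,w_1,\dots,w_n,X_n].
\]
Cut $1,\dots,n$ into consecutive blocks and let $Z$ be the sum of their scores.
By the Markov property, $Z$ is the conditional expectation of $\zeta_n$ given the letters and the states at all block boundaries.
Hence $\xi_n$ is a conditional expectation of $Z$.
Each block score has mean zero given the past.
So the matrices $J_b=\EE\,\xi_b\xi_b^{\mathsf T}$ satisfy $J_{b+b'}\preceq J_b+J_{b'}$.
By Fekete's lemma in each direction, $J_b/b$ converges to a matrix $J$.

Now use blocks of a fixed length $b$, with a shorter last block.
Then
\[
  \EE|Z-\xi_n|^2/n=(\EE|Z|^2-\EE|\xi_n|^2)/n\ \to\ \operatorname{tr}(J_b/b-J).
\]
Conditioning on a value of $X_0$ increases this by at most a constant factor.
The chain $X_0,X_b,X_{2b},\dots$ is irreducible, by aperiodicity.
So, by the martingale central limit theorem, $Z/\sqrt n$ converges from every initial state to $\Nor(0,J_b/b)$, in law and with its second moments.
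Such convergence is equivalent to the existence of couplings that converge in $L^2$.
Letting $b\to\infty$ proves the first claim.

For the second claim it suffices to find a real-valued $R_b$, which we then round.
If $\lambda$ is injective, then $\xi_b=\zeta_b$, and the letters determine all terms of $\zeta_b$ but the first.
Otherwise all entries of $P_0$ are at least some $\mu>0$.
Given the letters and $X_b$, the states form a Markov chain whose transition probability from $z$ to $z'$ at time $t$ is proportional to $P_0(z,z')h_t(z')$, for some $h_t\ge0$.
Every row thus dominates $\mu h_t/\sum h_t$.
So changing $X_0$ changes the law of $(X_{t-1},X_t)$ by at most $(1-\mu)^{t-1}$ in total variation.
By the same argument in reversed time, changing $X_b$ changes it by at most $(1-\mu)^{b-t}$.
Summing over $t$, we see that for fixed letters $\xi_b$ varies by at most a constant.
Let $R_b$ be any one of its values.
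\end{proof}

\section{Proofs of Section~\ref{sec:rank}}

\begin{proof}[Proof of Corollary~\ref{cor:fisher}]
Constants $C$ depend only on $p$, and expectations are under $p$.
Let $e_1,\dots,e_{k-1}$ be an orthonormal basis of $H$.
Put $Z_j=n^{-1/2}\sum_te_j(w_t)$ and $g_j=\EE[Z_j\mid v_n]$, and let $h_j$ be $g_j$ truncated to $[-\ell,\ell]$.
Since $\EE g_j^4\le\EE Z_j^4\le C$, we have $\EE(g_j-h_j)^2\le C/\ell^2$, and so
\[
  \info=\sum_j\EE g_j^2\le\sum_j\bigl(2\,\EE h_jZ_j-\EE h_j^2\bigr)+C/\ell^2 .
\]
Extend $h_j$ to all nodes by conditional expectation.
Orthogonality of martingale increments gives
\[
  \EE h_jZ_j=n^{-1/2}\,\EE\sum_{t<n}\langle\nabla h_j(v_t),e_j\rangle,
  \qquad
  \EE h_j^2\ge\EE\sum_{t<n}\|\nabla h_j(v_t)\|^2 .
\]
The functions $u_j=(h_j+\ell)/(2\ell)$ are value functions for $\phi=0$.
The matrix with entries $\langle\nabla h_j(v),e_i\rangle$ has singular values $\tau_i(v)=2\ell\sigma_i(v)$, and its trace is at most their sum.
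Hence
\[
  \info\le\EE\sum_{t<n}\sum_{i=1}^{k-1}\Bigl(\frac{2\tau_i(v_t)}{\sqrt n}-\tau_i(v_t)^2\Bigr)+\frac C{\ell^2}.
\]
Bound the terms with $i\le r$ by $1/n$, and the others by $2\tau_{r+1}(v_t)/\sqrt n$.
Lemma~\ref{lem:abp} gives
\[
  \info\le r+C\ell\,\bigl(W/n^{(r+1)/2}\bigr)^{1/(r+3)}+C/\ell^2 .
\]
Let $n\to\infty$ and then $\ell\to\infty$.

For the matching monitor, count $r$ fixed letters, and give up if a count strays more than $\omega_n\sqrt n$ from its mean, where $\omega_n\to\infty$ slowly.
By Kolmogorov's inequality this has vanishing probability.
Otherwise $v_n$ determines the projection of $(Z_1,\dots,Z_{k-1})$ onto a fixed subspace of dimension $r$.
The fourth moments are bounded, so $\info\ge r-o(1)$.
\end{proof}

\section{Proofs of Section~\ref{sec:mode}}

\begin{proof}[Proof of Theorem~\ref{thm:mode}(a)]
Let $a$ be the mode.
A \emph{race} among $j$ letters reads $\lceil\delta^{-2}\ln(20j)\rceil$ fresh inputs.
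It stores how far each surviving letter lags behind the leading survivor, and removes a letter when its lag reaches $h=\lceil\delta^{-1}\ln(20j)\rceil$.
A final leader wins.
This takes at most $j(h+1)^{j-1}$ states.
If $a$ takes part, it can lose only if some letter $b$ gets $h$ ahead of it, or is at least level with it at the end.
For each $b$, the first event has probability at most $(p(b)/p(a))^h\le e^{-2\delta h}$ by the gambler's ruin formula.
The second is bounded by~\eqref{eq:chernoff}.
So $a$ wins with probability at least $0.9$.
A \emph{duel} is a race between two letters.

Split $\Sigma$ into $r$ nonempty groups of size at most $\lceil k/r\rceil$, and process the groups in parallel.
The first letter of a group is its champion, and the others challenge it in a fixed order.
The champion duels the current challenger repeatedly, and dismisses it once its wins against it exceed its losses by $3$.
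If the champion has dismissed $j$ letters and has fought more than $10(j+1)$ duels during its reign, then the current challenger replaces it.
A reign with $j$ dismissals lasts at most $11(j+1)$ duels and accounts for $j+1$ letters.
So all groups finish within $11\lceil k/r\rceil$ duels.
A race among the $r$ final champions gives the output.
The total time is $O((k/r+\log k)/\delta^2)$.

Let $Z_t$ be the number of wins minus losses of $a$ in its first $t$ duels as challenger, or in its first $t$ duels as champion.
Since $0.9e^{-1/2}+0.1e^{3/2}<1$, the process $\exp(t/2-Z_t)$ is a supermartingale.
So in each role, with probability at least $1-e^{-3}$, we have $Z_t>t/2-3$ for all $t$.
In that case $a$ is never dismissed as challenger, and so it becomes champion.
As champion with $j$ dismissals it has $Z_t\le3j+2$, hence $t<6j+10$, and it is never replaced.
The total error probability is at most $2e^{-3}+0.1<1/3$.

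Each group stores two letters, three integers with at most $13k$ values each, and a duel with at most $12/\delta$ states.
This makes at most $C_k/\delta$ states per group.
The final race needs at most $k^r\,r\,((2+\ln(20k))/\delta)^{r-1}\le(C_k/\delta)^r$ states.
\end{proof}

\begin{proof}[Construction for Theorem~\ref{thm:counters}]
Let $s=\lceil(k-1)/(c-3)\rceil$.
The monitor works in sweeps $j=0,1,\dots$, each consisting of $s$ subwords of length $2^j$.
In each subword it uses $c-2$ counters to count a champion and up to $c-3$ challengers.
The most frequent of these becomes the champion.
Every letter takes part in every sweep, and the output is the champion at the end of the last complete sweep.
The letters involved are kept in the finite control.

The other two counters hold the subword length and the position.
In the last subword of a sweep they are increased at each step by $1$ and by $2$, respectively.
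They meet after $2^j$ steps, when the length has doubled.

Sweep $j$ ends with a wrong champion only if, in one of its subwords, some other letter is at least as frequent as the mode.
By~\eqref{eq:chernoff} this has probability at most $sk\exp(-2^j\rate^*(p))$.
The result of sweep $j$ is output only at times $n\le s2^{j+2}$.
Hence the rate is at least $\rate^*(p)/(4s)$.
\end{proof}

\end{document}
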